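# A Short Proof of the Shelah–Thomas Theorem on the Cofinality Spectrum of Sym(ω)

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Write $S$ for $\mathrm{Sym}(\omega)$. An infinite regular cardinal $\lambda$ belongs to the *cofinality spectrum* $CF(S)$ when some increasing sequence $\langle H_\alpha\mid\alpha<\lambda\rangle$ of proper subgroups has union $S$. Every such $\lambda$ is at most $|S|=2^{\aleph_0}$.

Macpherson and Neumann [MN] showed that $\aleph_0\notin CF(S)$, and Sharp and Thomas [SaT] determined the least element of $CF(S)$ under Martin's Axiom. Shelah and Thomas [ShT] discovered that pcf theory restricts the spectrum as a whole. Their main theorem, of which we give a simpler proof, shows how much freedom remains.

**Theorem 1.1** ([ShT, Theorem 1.3]). *Assume GCH in $V$. Let $C$ be a set of uncountable regular cardinals such that*

- (a) *$C$ has a largest element;*
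- (b) *every inaccessible $\nu$ with $\nu=\sup(C\cap\nu)$ belongs to $C$;*
- (c) *$\nu^+\in C$ for every singular $\nu$ with $\nu=\sup(C\cap\nu)$.*

*Then some c.c.c. partial order forces $CF(S)=C$.*

The main difficulty is to keep a cardinal $\mu\notin C$ out of the spectrum. The proof in [ShT], which is the only earlier one we know, builds a generic sequence of permutations along a given chain and then forces a simultaneous conjugation. It depends on the conjugacy and Baire category theorems for generic tuples from [HHLS], on a further extension property of these tuples, and on a supply of Cohen permutations. We replace all of this by one explicit word in four involutions. In Section 2, that word yields the following criterion in ZFC.

**Theorem 1.2.** *Let $\mu$ be an uncountable regular cardinal with the following property.*

$(\ast)_\mu$ *Given distinct $y_\alpha\in2^\omega$ and arbitrary $h_\alpha\in\omega^\omega$ for $\alpha<\mu$, there is a continuous $\varphi:2^\omega\to\omega^\omega$ such that $\varphi(y_\alpha)=h_\alpha$ for $\mu$ many $\alpha$.*

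*Then $\mu\notin CF(S)$.*

The forcing therefore only has to add continuous functions. This can be done by a directly defined partial order, with no bookkeeping and no computation of the continuum.

For a directed set $D$, let $\mathrm{Sp}(D)$ be its *Tukey spectrum* (see [Bh]). Thus an infinite regular cardinal $\mu$ lies *outside* $\mathrm{Sp}(D)$ exactly when every $\mu$-sequence in $D$ has a subsequence of length $\mu$ with an upper bound. In Section 3, we prove the next result and deduce Theorem 1.1 by a counting argument.

**Theorem 1.3.** *Let $D$ be a well-founded partial order in which every countable set has a strict upper bound. Then some c.c.c. partial order forces $CF(S)=\mathrm{Sp}(D)^V$.*

We retain from [ShT] the overall plan of forcing with restricted memory, obtaining chains from intermediate models, and thinning a sequence of names until it lies in one of these models. Our partial order has the shape of Hechler's nonlinear iteration [H]; compare [BaK] and [BuK]. Soukup [So] used such iterations to prescribe additivity spectra of ideals. Each coordinate is a variant of Solovay's almost disjoint coding [MS], and statements resembling $(\ast)_\mu$ were derived from Martin's Axiom by Shinoda [Shi] and Baldwin [Ba]. Lemma 2.1 and Corollary 2.2 are essentially from [MN]. The word in Lemma 2.3 adapts Bennett's method of erasing the workspace of a reversible computation [Bt]. None of these results will be assumed. We use only the basic facts about forcing in Kunen [K].

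Permutations act on the left, and the identity counts as an involution. A group $H\le\mathrm{Sym}(\Omega)$ *induces* a permutation $h$ of $U\subseteq\Omega$ if $g\restriction U=h$ for some $g\in H$. We regard $\mathrm{Sym}(U)$ as the subgroup fixing $\Omega\smallsetminus U$ pointwise. In a notion of forcing, smaller conditions are stronger.

## 2. An application of continuous functions

In this section, $\Omega$ is a countably infinite set. Recall that every permutation is a product of two involutions: on each cycle, viewed as $\mathbb Z$ or $\mathbb Z/n\mathbb Z$, compose $x\mapsto-x$ with $x\mapsto1-x$.

**Lemma 2.1.** *Let $H$ belong to a chain of proper subgroups with union $\mathrm{Sym}(\Omega)$, and let $U\subseteq\Omega$ be infinite and coinfinite. Then some involution of $U$ is not induced by $H$.*

*Proof.* Otherwise $H$ induces every permutation of $U$. Call an involution in $\mathrm{Sym}(U)$ *standard* if it has infinitely many 2-cycles and infinitely many fixed points in $U$. Partition $\Omega$ into infinite sets $\Omega_0,\Omega_1,\Omega_2$. By moving up the chain, we may assume that $H$ contains one standard involution and, for each $j<3$, a permutation taking $U$ onto $\Omega\smallsetminus\Omega_j$.

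The standard involutions are conjugate in $\mathrm{Sym}(U)$, so $H$ contains all of them. Every involution $h\in\mathrm{Sym}(U)$ is a product of two standard ones. Indeed, if $h$ has infinitely many 2-cycles, divide them into two infinite sets. If not, write $h=(hu)u$, where $u$ is standard and has support disjoint from that of $h$.

By conjugation, $H$ now contains every involution which fixes some $\Omega_j$ pointwise. Any 2-cycle misses some $\Omega_j$, so every involution of $\Omega$ is a product of three of these. Hence $H=\mathrm{Sym}(\Omega)$, a contradiction. ∎

**Corollary 2.2.** $\aleph_0\notin CF(S)$.

*Proof.* Suppose that $\langle H_n\mid n<\omega\rangle$ is a chain of proper subgroups with union $S$. Partition $\omega$ into infinite sets $U_n$, and choose a permutation $h_n$ of $U_n$ which $H_n$ does not induce. The permutation acting as $h_n$ on each $U_n$ belongs to no $H_n$. ∎

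Now take $\Omega=\omega\times\omega\times2^{<\omega}$, and identify $n\in\omega$ with $(n,0,\emptyset)$. For $y\in2^\omega$, define an involution of $\Omega$ by
$$c_y(n,m,s)=(n,\ m,\ s+y\restriction|s|),$$
where strings are added coordinatewise modulo 2.

**Lemma 2.3.** *For every continuous $\varphi:2^\omega\to\omega^\omega$, there are $a,b,t\in\mathrm{Sym}(\Omega)$ such that, whenever $\varphi(y)$ is an involution of $\omega$, the group $\langle a,b,t,c_y\rangle$ induces $\varphi(y)$.*

*Proof.* By compactness, for each $n$ there are $\ell_n<\omega$ and $\varphi_n:2^{\ell_n}\to\omega$ with $\varphi(y)(n)=\varphi_n(y\restriction\ell_n)$ for all $y$. Let $z_n$ be the string of $\ell_n$ zeros. Let $a,b,t$ be the involutions which make the following exchanges, for all $n,m<\omega$ and $s\in2^{\ell_n}$, and fix all other points:
$$
\begin{aligned}
a&:\ (n,0,\emptyset)\longleftrightarrow(n,0,z_n),\\
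b&:\ (n,0,s)\longleftrightarrow(n,\varphi_n(s),s),\\
t&:\ (n,m,z_n)\longleftrightarrow(m,n,z_m).
\end{aligned}
$$
Suppose that $h=\varphi(y)$ is an involution, and put $g=c_y\,b\,c_y\,a$. Then $g$ acts on $n\in\omega$ by
$$n\mapsto(n,0,z_n)\mapsto(n,0,y\restriction\ell_n)\mapsto(n,h(n),y\restriction\ell_n)\mapsto(n,h(n),z_n).$$
Since $h(h(n))=n$, we get $tg(n)=(h(n),n,z_{h(n)})=g(h(n))$. So $g^{-1}tg\restriction\omega=h$. ∎

*Proof of Theorem 1.2.* Suppose that $\langle H_\alpha\mid\alpha<\mu\rangle$ is an increasing sequence of proper subgroups with union $\mathrm{Sym}(\Omega)\cong S$. Then $\mu\le2^{\aleph_0}$, so there are distinct $y_\alpha\in2^\omega$ for $\alpha<\mu$. Choose $\gamma_\alpha\ge\alpha$ with $c_{y_\alpha}\in H_{\gamma_\alpha}$. By Lemma 2.1, choose an involution $h_\alpha$ of $\omega$ which $H_{\gamma_\alpha}$ does not induce.

Take $\varphi$ from $(\ast)_\mu$, and then $a,b,t$ from Lemma 2.3. There is an $\alpha$ such that $\varphi(y_\alpha)=h_\alpha$ and $a,b,t\in H_\alpha$. But then $H_{\gamma_\alpha}$ contains $a,b,t,c_{y_\alpha}$, and so induces $h_\alpha$. This is a contradiction. ∎

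## 3. The main theorem

Fix $D$ as in Theorem 1.3. Call $A\subseteq D$ *initial* if it is downward closed, and put $D_d=\{e\in D\mid e<d\}$. Let $\Phi$ be the set of continuous maps $2^\omega\to\omega$. Each depends on only finitely many bits, so $\Phi$ is countable and its members have canonical interpretations in every extension.

For each $d\in D$ and each set $\tau$ of pairs $(\dot y,\dot h)$ of names from below $d$, the forcing will have one coordinate. This coordinate tries to build, one component at a time, a continuous function sending each $\dot y$ to a finite modification of $\dot h$.

**Definition 3.1.** We define sets $N_d$ by recursion on $d\in D$. If $A$ is initial and $N_d$ is known for all $d\in A$, then (a) and (b) define a partial order $\mathbb P_A$. Clause (c) is the recursive step.

(a) A condition is a finite function $p$ whose domain consists of pairs $i=(d,\tau)$ with $d\in A$ and $\tau\subseteq N_d$. Its value at $i$ is a pair $(s_i^p,F_i^p)$, consisting of a *stem* $s_i^p\in\Phi^{<\omega}$ and a finite set $F_i^p\subseteq\tau$. For $B\subseteq D$, we write $p\restriction B$ for the restriction of $p$ to the pairs $(d,\tau)$ with $d\in B$.

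(b) We put $q\le p$ if $\operatorname{dom}p\subseteq\operatorname{dom}q$ and, for each $i=(d,\tau)\in\operatorname{dom}p$, we have $s_i^p\subseteq s_i^q$, $F_i^p\subseteq F_i^q$, and
$$q\restriction D_d\ \Vdash_{\mathbb P_{D_d}}\ s_i^q(n)(\dot y)=\dot h(n)\tag{3.2}$$
whenever $(\dot y,\dot h)\in F_i^p$ and $|s_i^p|\le n<|s_i^q|$.

(c) $N_d$ is the set of pairs $(\dot y,\dot h)$ of nice $\mathbb P_{D_d}$-names for subsets of $\omega\times\omega$ such that $\mathbb P_{D_d}$ forces $\dot y\in2^\omega$ and $\dot h\in\omega^\omega$.

The relation $\le$ does not depend on $A$, and restriction to an initial set preserves it. To verify transitivity along the recursion, let $r\le q\le p$. The equations required for $r\le p$ with $n<|s_i^q|$ are forced by $q\restriction D_d$, hence by $r\restriction D_d$. The remaining ones follow from $r\le q$, since $F_i^p\subseteq F_i^q$.

Let $\mathbb P=\mathbb P_D$. Note that (3.2) is vacuous at a coordinate whose stem does not grow. In particular, we can always strengthen a condition by adding a coordinate or by enlarging a set $F_i^p$ within $\tau$. Also $p\le p\restriction A$ for every initial $A$.

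**Lemma 3.3.**

1. *$\mathbb P$ is c.c.c.*
2. *Let $A$ be initial, $p\in\mathbb P$, $q\in\mathbb P_A$ and $q\le p\restriction A$. Then $q\oplus p:=q\cup(p\restriction(D\smallsetminus A))$ extends both $p$ and $q$. Consequently $\mathbb P_A$ is a complete suborder of $\mathbb P$.*
3. *Every nice $\mathbb P$-name for a subset of $\omega\times\omega$ is a $\mathbb P_{D_d}$-name for some $d$.*

*Proof.* (1) There are only countably many stems. So by the $\Delta$-system lemma, any uncountable set of conditions has two members whose stems agree at all common coordinates. Keep all their coordinates and stems, and take the union of the two sets $F_i$ at each common coordinate. No stem grows, so this is a common extension.

(2) The condition $q\oplus p$ contains $q$, and so extends it. It extends $p$ at coordinates with $d\in A$ because $D_d\subseteq A$ and $q\le p\restriction A$. At all other coordinates it agrees with $p$. Thus $p\restriction A$ is a reduction of $p$ to $\mathbb P_A$. Finally, if $r\in\mathbb P$ extends two members of $\mathbb P_A$, then so does $r\restriction A$.

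(3) By (1), the name involves countably many conditions, hence countably many coordinates $(e,\tau)$. Take $d$ strictly above all these $e$. ∎

Let $G\subseteq\mathbb P$ be generic over $V$. Cardinals and cofinalities are preserved, and $G_A=G\cap\mathbb P_A$ is $\mathbb P_A$-generic for each initial $A\in V$. The set $\mathrm{Sp}(D)$ is always computed in $V$. We begin by producing the required chains.

**Lemma 3.4.** *If $A\in V$ is initial and $A\ne D$, then in $V[G]$ the subgroup $S\cap V[G_A]$ is proper.*

*Proof.* Take $d\in D\smallsetminus A$ and $i=(d,\emptyset)$. Any member of $\Phi$ may be appended to a stem at $i$, so these stems in $G$ have a union $z\in\Phi^\omega$.

Let $\dot x$ be a $\mathbb P_A$-name for a member of $\Phi^\omega$. Given $p$ with $i\in\operatorname{dom}p$, put $n=|s_i^p|$ and choose $q\le p\restriction A$ in $\mathbb P_A$ deciding $\dot x(n)$. Append a different member of $\Phi$ to the stem of $q\oplus p$ at $i$. The resulting extension of $p$ forces that $z$ differs from $\dot x$.

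Hence $z\notin V[G_A]$. Since $\Phi$ is countable, $z$ can be coded by a permutation of $\omega$. ∎

**Lemma 3.5.** *If $\lambda\in\mathrm{Sp}(D)$, then $\lambda\in CF(S)$ in $V[G]$.*

*Proof.* In $V$, take $\langle d_\xi\mid\xi<\lambda\rangle$ with no bounded subsequence of length $\lambda$, and put
$$A_\xi=\{d\in D\mid d_\eta\not\le d\text{ whenever }\xi\le\eta<\lambda\}.$$
These sets are initial and increase with $\xi$. Their union is $D$, because $\lambda$ is regular. By Lemma 3.3(3), the subgroups $S\cap V[G_{A_\xi}]$ therefore form an increasing sequence with union $S$. Each is proper by Lemma 3.4, since $d_\xi\notin A_\xi$. ∎

We now turn to the continuous functions.

**Lemma 3.6.** *Let $X\in V$, and let $\langle(y_\alpha,h_\alpha)\mid\alpha\in X\rangle\in V[G_{D_d}]$ be a sequence in $2^\omega\times\omega^\omega$ with the $y_\alpha$ distinct. Then $V[G]$ contains a continuous $\varphi:2^\omega\to\omega^\omega$ such that, for each $\alpha\in X$, we have $\varphi(y_\alpha)(n)=h_\alpha(n)$ for all but finitely many $n$.*

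*Proof.* Choose in $V$ a sequence of pairs $(\dot y_\alpha,\dot h_\alpha)\in N_d$ naming the given pairs, and choose $p_0\in G_{D_d}$ forcing the $\dot y_\alpha$ to be distinct. Put $\tau=\{(\dot y_\alpha,\dot h_\alpha)\mid\alpha\in X\}$ and $i=(d,\tau)$.

We claim that below $p_0$ the stem at $i$ can always be lengthened. Let $p\le p_0$ with $i\in\operatorname{dom}p$, and let $n=|s_i^p|$. Since $F_i^p$ is finite, there are $\ell<\omega$ and $q\le p\restriction D_d$ in $\mathbb P_{D_d}$ deciding $\dot y\restriction\ell$ and $\dot h(n)$ for all $(\dot y,\dot h)\in F_i^p$, in such a way that the decided strings are distinct. Choose $f\in\Phi$ which depends only on the first $\ell$ bits and sends each of these strings to the corresponding value. Appending $f$ to the stem of $q\oplus p$ at $i$ satisfies (3.2). This proves the claim.

So the stems at $i$ in $G$ have a union $\langle f_n\mid n<\omega\rangle$. Define $\varphi(y)(n)=f_n(y)$; this function is continuous. For each $\alpha\in X$, density gives $p\in G$ with $(\dot y_\alpha,\dot h_\alpha)\in F_i^p$. By (3.2), $f_n(y_\alpha)=h_\alpha(n)$ for all $n\ge|s_i^p|$. ∎

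**Lemma 3.7.** *If $\mu\notin\mathrm{Sp}(D)$ is regular and uncountable, then $(\ast)_\mu$ holds in $V[G]$.*

*Proof.* Let $\langle(y_\alpha,h_\alpha)\mid\alpha<\mu\rangle$ be as in $(\ast)_\mu$, and choose in $V$ a sequence of pairs of nice names for its terms. Working in $V$, use Lemma 3.3(3) and directedness to choose $d_\alpha$ such that the $\alpha$th pair consists of $\mathbb P_{D_{d_\alpha}}$-names. Still in $V$, there are $X\in[\mu]^\mu$ and $d\in D$ with $d_\alpha\le d$ for all $\alpha\in X$. The subsequence indexed by $X$ then lies in $V[G_{D_d}]$. Let $\varphi$ be given by Lemma 3.6.

For $\alpha\in X$, choose $k_\alpha$ such that $\varphi(y_\alpha)$ and $h_\alpha$ agree from $k_\alpha$ on. For $\mu$ many $\alpha\in X$, the finite sequence $h_\alpha\restriction k_\alpha$ has the same value $w$. Replace the first $|w|$ components of $\varphi$ by the constants listed in $w$. The resulting continuous function sends $y_\alpha$ to $h_\alpha$ for all these $\alpha$. ∎

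*Proof of Theorem 1.3.* The order $\mathbb P$ is c.c.c., and it forces $\mathrm{Sp}(D)\subseteq CF(S)$ by Lemma 3.5. Lemma 3.7 and Theorem 1.2 exclude every other uncountable regular cardinal from $CF(S)$, and Corollary 2.2 excludes $\aleph_0$. ∎

*Proof of Theorem 1.1.* Work in $V$, and let $\kappa=\max C$. Put
$$D=\{d\subseteq\kappa\mid |d\cap\lambda|<\lambda\text{ for all }\lambda\in C\},$$
and let $d<e$ mean that $d\subseteq e$ and $\sup d<\sup e$. This order is well-founded. Members of $D$ are bounded in $\kappa$, so any family whose union $u$ lies in $D$ has the strict upper bound $u\cup\{\sup u+1\}$. This applies to all countable families. By Theorem 1.3, it remains to check that $\mathrm{Sp}(D)=C$.

If $\lambda\in C$, then no member of $D$ lies above $\lambda$ many of the singletons $\{\xi\}$, $\xi<\lambda$. So $\lambda\in\mathrm{Sp}(D)$.

Now let $\mu\notin C$ be regular, and put $\nu=\sup(C\cap\mu)$. We claim that $\nu=0$ or $\nu\in C$. Otherwise $\nu$ is an uncountable limit cardinal with $\nu=\sup(C\cap\nu)$, and it is singular by (b) and GCH. Then $\nu^+\le\mu$, and $\nu^+\in C$ by (c). Since $\mu\notin C$, we get $\nu^+\in C\cap\mu$, contrary to the definition of $\nu$.

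If $\nu\in C$, then $\nu<\mu$, and there are at most $\nu^{<\nu}=\nu$ sets of the form $d\cap\nu$ with $d\in D$. If $\nu=0$, there is just one. So given $\langle d_\alpha\mid\alpha<\mu\rangle$ in $D$, we can find $X\in[\mu]^\mu$ on which $d_\alpha\cap\nu$ is constant. Let $u=\bigcup_{\alpha\in X}d_\alpha$, and let $\lambda\in C$.

- If $\lambda<\mu$, then $u\cap\lambda=d_\alpha\cap\lambda$ for any $\alpha\in X$.
- If $\lambda>\mu$, then $u\cap\lambda$ is a union of $\mu$ sets, each of size less than the regular cardinal $\lambda$.

In both cases $|u\cap\lambda|<\lambda$. Thus $u\in D$, and $\{d_\alpha\mid\alpha\in X\}$ has an upper bound. Hence $\mu\notin\mathrm{Sp}(D)$. ∎

**Remark 3.8.** The model in [ShT] also satisfies $2^{\aleph_0}=\kappa$. To obtain this as well, allow only sets $\tau$ of size less than $\kappa$ in Definition 3.1. Lemmas 3.3–3.5 are unaffected, Lemma 3.6 holds for $|X|<\kappa$, and so Lemma 3.7 holds for $\mu<\kappa$. Each $\mathbb P_A$ is c.c.c. and $|D|=\kappa^{<\kappa}=\kappa$, so induction gives $|N_d|\le\kappa$ for all $d$, and then $|\mathbb P|\le\kappa$. Therefore $2^{\aleph_0}\le\kappa$ in $V[G]$, which excludes every $\mu>\kappa$ from $CF(S)$. Equality holds because $\kappa\in CF(S)$.
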